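# Distributed Graph Coloring with Near Smallest-Last Quality and Tight Guarantees on Rounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The sequential smallest-last heuristic colors a graph of degeneracy $d$ with $d+1$ colors. Its parallel and distributed relaxations lose a factor of two. We remove this factor in the distributed setting. For $d=\Omega(\varepsilon^{-2}\log^2 n)$, we color every $n$-vertex graph with $(1+\varepsilon)d$ colors in $O(\varepsilon^{-1}\log n)$ rounds of the LOCAL model. More generally, $d+k$ colors take $O(\frac dk\log n)$ rounds, down to $k=O(\sqrt d\log n)$. The key idea is to give up on a common vertex order. Overlapping clusters use their own, mutually inconsistent orders, and both the vertices and the colors are divided among the clusters at random. We prove a matching lower bound for all $d\le n^{1/4}$. We also show that reaching exactly $d+1$ colors is P-hard for every $d\ge2$.

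## I. Introduction

A *coloring* of a graph assigns colors to vertices so that neighbors get different colors. Minimizing the number of colors is NP-hard, so practice relies on the *Greedy* heuristic, which visits the vertices in some order and gives each one a color that its neighbors do not yet use. The order with the best worst-case guarantee is *smallest-last* (SL) [2]. It uses at most $d+1$ colors, where $d$ is the *degeneracy* of the graph. In many networks $d$ is far below the maximum degree $\Delta$.

SL is hard to parallelize. Jones and Plassmann [3] and Hasenplaugh et al. [4] color in parallel along other orders, which guarantee only $\Delta+1$ colors. Besta et al. [1] relax SL by removing batches of low-degree vertices, and obtain $2(1+\varepsilon)d+1$ colors. Distributed algorithms use the same relaxation [5]–[7]. They reach $(2+\varepsilon)\alpha$ colors, or $2\alpha$ with further ideas [8], where $\alpha$ is the arboricity. As $\alpha$ can equal $d$, this is again a factor of two.

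For *orderings*, this factor cannot be avoided. Approximating the degeneracy within a factor below two is P-complete [9], and it needs polynomially many rounds in a network [10]. A simple example shows why. In any order of the $d$-th power of a cycle, the last vertex has $2d$ earlier neighbors. Within $o(n/d)$ rounds, this vertex cannot tell the cycle from a path, whose $d$-th power has degeneracy $d$.

To our knowledge, *no published algorithm colors general graphs with $(2-\Omega(1))d$ colors in polylogarithmically many distributed rounds.* Quality close to that of SL was known when whole subgraphs can be collected on one machine regardless of distance [11], and for chordal graphs [12].

We show that *the factor of two is a property of orderings and not of colorings*. We first build overlapping clusters of small radius, in which every vertex has a *share* of each nearby cluster (**SOFT**, contribution **#1**). Shares change slowly along edges, and they are concentrated on few clusters. Each vertex then joins a random cluster according to its shares. Each color is likewise awarded to a random cluster, in a way that neighbors agree on. A cluster that receives a $\pi$ fraction of the vertices near some location also receives about a $\pi$ fraction of the colors there. It can therefore run SL by itself, in its own order.

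The resulting algorithm, **SOFT-SL** (contribution **#2**), uses $d+k$ colors and $O(\frac dk\log n)$ rounds whenever $C\sqrt d\ln n\le k\le d$, for an absolute constant $C$. It also works with individual color lists, and $d$ may be replaced by the coreness of each vertex. We then show that $\Omega(\frac dk\log n)$ rounds are necessary (contribution **#3**). Finally, we show that the exact SL bound of $d+1$ colors cannot be reached in polylogarithmic depth with polynomial work unless $\mathrm P=\mathrm{NC}$ (contribution **#4**).

Our upper bounds count communication rounds. Each cluster is colored sequentially, so we do not obtain polylogarithmic *depth* in the work–depth model of [1]. We also do not improve on earlier bounds when $d$ is below the order of $\log^2n$. The results are theoretical, and the constants are not optimized.

In summary, we provide:

- A distributed $(1+\varepsilon)d$-coloring in $O(\varepsilon^{-1}\log n)$ rounds for all graphs with $d=\Omega(\varepsilon^{-2}\log^2n)$, and a deterministic version in $\varepsilon^{-1}\tilde O(\log^3n)$ rounds.
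- The exact round complexity, $\Theta(\frac dk\log n)$, of randomized $(d+k)$-coloring for $C\sqrt d\ln n\le k\le d\le n^{1/4}$.
- P-hardness of coloring $d$-degenerate graphs with $d+1$ colors.

## II. Fundamental Concepts

Table I lists the main symbols.

### A. Graph Model

The graph $G=(V,E)$ is simple and undirected, and $n$ is an upper bound on $|V|$. We write $G[U]$ for an induced subgraph and $B(v,r)$ for the set of vertices within distance $r$ of $v$. In *list coloring*, each vertex $v$ must take a color from its own finite *palette* $\Psi(v)$. Ordinary coloring is the case of equal palettes.

| Symbol | Meaning |
|---|---|
| $d$, $\alpha$ | Degeneracy and arboricity; $\alpha\le d\le2\alpha-1$ |
| $\lambda$, $C$ | $\lambda=\ln n$ and $C=35000$ |
| $\varepsilon$ | Accuracy, with $C\lambda/\sqrt n\le\varepsilon\le1$ |
| $\beta$, $R$ | $\beta=\varepsilon/30$ and $R=\lfloor4\lambda/\beta\rfloor$ |
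| $d_0$, $\eta$ | $d_0=(C\lambda/\varepsilon)^2$ and $\eta=8\sqrt{\lambda/d_0}$ |
| $\kappa(v)$ | Coreness of $v$ in $G[B(v,2R)]$ |
| $\pi_u(v)$ | Share of center $u$ at vertex $v$ |

*Table I: Symbols and parameters. The range of $\varepsilon$ implies $d_0\le n$, $n\ge C^2$, $\beta\ge n^{-3}$ and $\eta^2\ge1/n$.*

### B. Degeneracy and Coreness

A graph is *$d$-degenerate* if every nonempty subgraph has a vertex of degree at most $d$. Its degeneracy is the least such $d$. The *coreness* of $v$ is the largest minimum degree of a subgraph that contains $v$. It is at most the degeneracy, and it cannot increase when we pass to a subgraph.

The *SL order* of a graph is obtained by repeatedly deleting a vertex of minimum degree, and then reversing the sequence of deletions. When $v$ is deleted, its degree is the minimum degree of a subgraph containing $v$. Hence *the number of neighbors that precede $v$ in the SL order is at most the coreness of $v$.*

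### C. Models for Algorithm Analysis

In the **LOCAL model** [13], every vertex is a processor with a unique $O(\log n)$-bit identifier. It knows $n$, the parameters of the problem, and its palette. In one *round*, each vertex exchanges messages with its neighbors. Message sizes and local computation are unrestricted, and a vertex may draw random real numbers. The **work–depth model** appears only in Section V-B.

### D. Randomization

Let $X$ be a sum of independent indicator variables, and let $t>0$. We use the Chernoff bounds

$$\Pr[X\le\mu-t]\le e^{-t^2/(2\mu)}\quad\text{if }\mathbb E X\ge\mu\ge t,\tag{1}$$

$$\Pr[X\ge\mu+t]\le e^{-t^2/(2\mu+t)}\quad\text{if }\mathbb E X\le\mu.\tag{2}$$

Among independent exponential variables with rates $r_1,r_2,\dots$, the first is the smallest with probability $r_1/\sum_ir_i$.

## III. Overlapping Clusters with Smooth Shares

SOFT is shown in Algorithm 1. It starts from the exponential shifts of Miller, Peng and Xu [14], who assign $v$ to the center $u$ that maximizes $\delta_u-\mathrm{dist}(u,v)$. *We replace this maximum by a soft maximum.*

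> **Algorithm 1: SOFT.**
>
> 1. Every vertex $u$, acting as a *center*, draws an exponential variable $\delta_u$ of rate $\beta$. If $\delta_u>3\lambda/\beta$, it resets $\delta_u$ to $0$. It sends $\delta_u$ to $B(u,R)$.
> 2. Every vertex $v$ computes its *weights* and *shares*:
>
> $$y_u(v)=e^{\beta(\delta_u-\mathrm{dist}(u,v))},\qquad a_u(v)=\begin{cases}y_u(v)^4&\text{if }y_u(v)\ge1/n,\\0&\text{otherwise,}\end{cases}$$
>
> $$A(v)=\sum_ua_u(v),\qquad\pi_u(v)=a_u(v)/A(v).$$

**Design Details.** If $a_u(v)>0$, then $\mathrm{dist}(u,v)\le\delta_u+\lambda/\beta\le4\lambda/\beta$. So $v$ hears from every center of positive weight, and SOFT takes $R$ rounds. Also, $A(v)\ge a_v(v)\ge1$, and the shares at $v$ sum to one.

**Smoothness.** Neighbors have almost the same shares, for every outcome of the shifts.

**Lemma 1.** *Let $vw$ be an edge and $u$ a center.*

- *(a) If $a_u(v)>0$, then $a_u(w)\le e^{4\beta}a_u(v)$ and $\pi_u(w)\le e^{9\beta}\pi_u(v)$.*
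- *(b) If $\pi_u(v)\ge1/n$, then $a_u(w)>0$.*

*Proof.* The values $y_u(v)$ and $y_u(w)$ differ by a factor of at most $e^\beta$. If $a_u(v)>0$, then $a_u(w)\le y_u(w)^4\le e^{4\beta}a_u(v)$.

Next we compare the totals. For any center $x$ we have $y_x(w)^4\le a_x(w)+n^{-4}$, and so $a_x(v)\le e^{4\beta}(a_x(w)+n^{-4})$. Summing over $x$, and using $A(w)\ge1$ and $\beta\ge n^{-3}$, gives

$$A(v)\le e^{4\beta}\big(A(w)+n^{-3}\big)\le e^{5\beta}A(w).$$

The two estimates together prove (a).

For (b), $A(v)\ge1$ gives $a_u(v)\ge1/n$. Thus $y_u(w)\ge e^{-\beta}n^{-1/4}\ge1/n$. ∎

**Overlap.** A cluster with share $\pi$ will suffer sampling errors proportional to $\sqrt\pi$. We therefore bound the sum of these square roots. This is where the exponent $4$ is used.

**Lemma 2.** *With probability at least $1-2n^{-2}$, every vertex $v$ satisfies $\sum_u\sqrt{\pi_u(v)}\le72\sqrt\lambda$.*

*Proof.* Some shift is reset with probability at most $n\cdot n^{-3}$. It therefore suffices to show that, without resets, a fixed vertex $v$ violates the bound with probability at most $2n^{-4}$.

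Put $J=32\lambda$, so that the claimed bound is $9\sqrt{2J}$. By the Cauchy–Schwarz inequality, any set of at most $2J$ centers contributes at most $\sqrt{2J}$ to the sum. We may thus assume that the component of $v$ has more than $2J$ vertices.

For $u$ in this component, let $Y_u=y_u(v)$ and $b_u=e^{-\beta\,\mathrm{dist}(u,v)}$. The $Y_u$ are independent, and $\Pr[Y_u\ge t]=\min\{1,b_u/t\}$. The function $\Lambda(t)=\sum_u\min\{1,b_u/t\}$ is continuous. It exceeds $J$ for small $t$ and tends to $0$ for large $t$. Fix $t$ with $\Lambda(t)=J$.

Let $N_i$ be the number of centers with $Y_u\ge2^{-i}t$. Then $\mathbb EN_0=J$ and $\mathbb EN_i\le2^iJ$. By (1) and (2), we have

$$N_0\ge J/2\qquad\text{and}\qquad N_i\le2^{i+1}J\ \text{ for all }i\ge0,$$

except with probability $e^{-J/8}+\sum_{i\ge0}e^{-2^iJ/3}\le2n^{-4}$. Assume that these inequalities hold.

The centers with $Y_u\ge t$ contribute at most $\sqrt{2J}$. If $t<1/n$, all other centers have weight zero, and we are done. Otherwise $A(v)\ge N_0t^4\ge Jt^4/2$. For $i\ge1$, the centers with $2^{-i}t\le Y_u<2^{1-i}t$ then contribute at most

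$$2^{i+1}J\cdot\frac{(2^{1-i}t)^2}{t^2\sqrt{J/2}}=2^{3-i}\sqrt{2J}.$$

These terms sum to $8\sqrt{2J}$. ∎

## IV. Distributed Graph Coloring

### A. Coloring by Sharing Vertices and Colors (SOFT-SL)

SOFT-SL is shown in Algorithm 2. It uses the nondecreasing function

$$f(x)=\max\{0,\;x-\eta\sqrt x\},$$

which is positive exactly when $x>\eta^2$. Colors are divided according to $\pi$, and vertices according to the slightly smaller $f(\pi)$. The difference absorbs the sampling errors of both.

> **Algorithm 2: SOFT-SL.**
>
> 1. Run SOFT. Every center $u$ learns $G[B(u,R)]$ and the palettes of its vertices. It computes an SL order $\prec_u$ of this graph, breaking ties by identifiers.
> 2. *Share the colors.* For each color $c$ in these palettes, $u$ draws an exponential variable $E_{u,c}$ of rate $1$ and sends it to $B(u,R)$. For $a_u(v)>0$, the list $L_u(v)$ consists of the colors $c\in\Psi(v)$ such that
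>
> $$\frac{a_u(v)}{E_{u,c}}>e^{4\beta}\,\frac{a_x(v)}{E_{x,c}}\quad\text{for all }x\ne u\text{ with }a_x(v)>0.$$
>
> 3. *Share the vertices.* Let $Z(v)=\sum_uf(\pi_u(v))$. Independently, each vertex $v$ *joins* center $u$ with probability $f(\pi_u(v))/Z(v)$, and sends $L_u(v)$ to $u$. If $Z(v)=0$, it stays uncolored.
> 4. *Color.* Each center $u$ visits the vertices that joined it, in the order $\prec_u$. It gives $v$ a color of $L_u(v)$ that it has not given to a neighbor of $v$, if there is one. It then reports the colors.

**Correctness.** Centers never coordinate their choices in Step 4. The margin $e^{4\beta}$ in Step 2 makes coordination unnecessary.

**Lemma 3.** *SOFT-SL never gives the same color to two neighbors.*

*Proof.* Step 4 ensures this for neighbors that join the same center. Suppose that neighbors $v$ and $w$ join different centers $u$ and $x$, respectively. Then $\pi_u(v)$ and $\pi_x(w)$ exceed $\eta^2\ge1/n$. By Lemma 1(b), both centers have positive weight at both vertices. If a color $c$ belonged to $L_u(v)\cap L_x(w)$, then Step 2 and Lemma 1(a) would give

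$$\frac{a_u(v)}{E_{u,c}}>e^{4\beta}\frac{a_x(v)}{E_{x,c}}\ge\frac{a_x(w)}{E_{x,c}}>e^{4\beta}\frac{a_u(w)}{E_{u,c}}\ge\frac{a_u(v)}{E_{u,c}},$$

which is impossible. ∎

**Coloring Quality.** It remains to show that no vertex runs out of colors. Let $D(v)=\max\{\kappa(v),d_0\}$, and assume that

$$|\Psi(v)|\ge(1+\varepsilon)D(v)\quad\text{for all }v.\tag{3}$$

Fix shifts that satisfy the bound in Lemma 2. Since $\eta=8\varepsilon/(C\sqrt\lambda)$, every vertex $v$ has

$$Z(v)\ge1-72\eta\sqrt\lambda=1-\frac{576\,\varepsilon}{C}\ge1-\frac\beta2\ge e^{-\beta}.\tag{4}$$

In particular, every vertex joins a center. For $v\in B(u,R)$, let $X_u(v)$ be the number of neighbors of $v$ that precede it in $\prec_u$ and join $u$.

**Lemma 4.** *For these shifts, let $\pi_u(v)>\eta^2$. Then $|L_u(v)|>X_u(v)$ with probability at least $1-2n^{-4}$.*

*Proof.* Write $\pi=\pi_u(v)$ and $D=D(v)$, and put

$$M=e^{10\beta}D\pi,\qquad s=\tfrac12D\eta\sqrt\pi.$$

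As $\pi>\eta^2$, we have $2s\le M$. As $e^{10\beta}\le2$, we have

$$\frac{s^2}{2M}\ge\frac{D\eta^2}{16}\ge\frac{d_0\eta^2}{16}=4\lambda.\tag{5}$$

*The list is long.* A color $c\in\Psi(v)$ enters $L_u(v)$ exactly when $E_{u,c}/a_u(v)$ is smaller than all the variables $E_{x,c}/(e^{4\beta}a_x(v))$ with $x\ne u$. These variables are exponential, with rates $a_u(v)$ and $e^{4\beta}a_x(v)$. The event therefore has probability

$$\frac{a_u(v)}{a_u(v)+e^{4\beta}(A(v)-a_u(v))}\ge e^{-4\beta}\pi,$$

independently for different colors. For $\varepsilon\le1$ we have $1+\varepsilon\ge2^\varepsilon\ge e^{14\beta}$. So (3) gives $\mathbb E|L_u(v)|\ge M$. By (1) and (5), $|L_u(v)|>M-s$ except with probability $n^{-4}$.

*Few earlier neighbors join.* The order $\prec_u$ does not depend on any random choice. Since $B(u,R)\subseteq B(v,2R)$, at most $\kappa(v)\le D$ neighbors precede $v$ in it. They choose their centers independently. By (4), Lemma 1(a) and the monotonicity of $f$, each of them joins $u$ with probability at most

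$$e^\beta f(e^{9\beta}\pi)\le e^\beta\big(e^{9\beta}\pi-\eta\sqrt\pi\big)\le e^{10\beta}\pi-\eta\sqrt\pi.$$

Hence $\mathbb EX_u(v)\le M-2s$. Apply (2) with $\mu=M-2s$ and $t=s$. Together with (5), this gives $X_u(v)<M-s$ except with probability $n^{-4}$. ∎

**Rounds.** Each step exchanges information only between centers and their $R$-balls, and so takes $O(R)$ rounds. Local computation consists of polynomially many operations on real numbers. We obtain our main result.

**Theorem 1.** *Let $C\ln n/\sqrt n\le\varepsilon\le1$. Suppose that every vertex $v$ has a palette of size at least*

$$(1+\varepsilon)\max\{\kappa(v),\,(C\ln n/\varepsilon)^2\}.$$

*Then SOFT-SL colors $G$ from these palettes in $O(\varepsilon^{-1}\log n)$ rounds, with probability at least $1-4n^{-2}$.*

*Proof.* By Lemma 3, the output is a proper partial coloring. Apply Lemma 2, and then Lemma 4 to at most $n^2$ pairs $(u,v)$. With probability at least $1-4n^{-2}$, every vertex joins a center, and $|L_u(v)|>X_u(v)$ for all pairs with $\pi_u(v)>\eta^2$. A vertex $v$ can only join such a center $u$. In Step 4, at most $X_u(v)$ colors are forbidden for $v$, so $v$ is colored. ∎

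The degeneracy need not be known. Each vertex can compute $\kappa(v)\le d$ in $O(R)$ rounds and use the palette $\{1,\dots,\lceil(1+\varepsilon)D(v)\rceil\}$. This gives $\lceil(1+\varepsilon)d\rceil$ colors whenever $d\ge(C\ln n/\varepsilon)^2$. The additive form is as follows.

**Corollary 1.** *Let $C\sqrt d\ln n\le k\le d\le n$. A $d$-degenerate graph with palettes of size $d+k$ can be colored in $O(\frac dk\log n)$ rounds, with probability at least $1-4n^{-2}$. It suffices that every ball of radius $240\frac dk\ln n$ induces a $d$-degenerate graph.*

*Proof.* Take $\varepsilon=k/d$ in Theorem 1. Then $d_0\le d$, and $2R\le240\frac dk\ln n$, so $\kappa(v)\le d$. ∎

The last sentence of the corollary is also a purely combinatorial statement: a graph whose balls of this radius are $d$-degenerate has list chromatic number at most $d+k$.

### B. Removing Randomness

We use the derandomization method of Ghaffari, Harris and Kuhn [15], with the following result of Ghaffari and Grunau [16]. In $\tilde O(\log^2n)$ deterministic rounds, one can partition a graph into clusters of diameter $O(\log n)$ and group these into $O(\log n)$ classes, so that no two clusters of the same class are adjacent. Here $\tilde O$ hides factors polynomial in $\log\log n$.

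**Theorem 2.** *The coloring in Theorem 1 can be found deterministically in $\varepsilon^{-1}\tilde O(\log^3n)$ rounds.*

*Proof.* Let $F_v$ indicate that SOFT-SL leaves $v$ uncolored. It depends only on the inputs and random choices in $B(v,T)$, for some $T=O(R)$. By Theorem 1, $\mathbb E\sum_vF_v\le4/n<1$.

Compute the above decomposition for the graph that joins vertices at distance at most $2T$ in $G$. Process its classes one at a time. Each cluster of the current class collects its $2T$-neighborhood, including all choices fixed so far. It then fixes the random choices of its own vertices so that the conditional expectation of $\sum_vF_v$ does not increase. Only terms $F_v$ within distance $T$ of the cluster are affected, and no term is affected by two clusters of one class.

At the end $\sum_vF_v<1$, so all vertices are colored. The total time is $T\cdot\tilde O(\log^2n)$. ∎

### C. Comparison to Other Coloring Algorithms

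Table II compares the guarantees. Since $d<2\alpha$, the bound $(1+\varepsilon)d$ is never more than a factor $1+\varepsilon$ above $2\alpha$. It is almost a factor of two below it when $\alpha$ is close to $d$.

| Algorithm | Graphs | Colors | Cost |
|---|---|---|---|
| SL [2] | all | $d+1$ | linear time, sequential |
| JP-ADG [1] | all | $2(1+\varepsilon)d+1$ | linear work, $d\cdot\mathrm{polylog}\,n$ depth |
| Peeling [5]–[7] | all | $(2+\varepsilon)\alpha+1$ | $\mathrm{polylog}\,n$ rounds for fixed $\varepsilon$ |
| Aboulker et al. [8] | $\alpha\ge2$ | $2\alpha$ | $O(\alpha^4\log^3n)$ rounds |
| Konrad–Zamaraev [12] | chordal | $(1+\varepsilon)(d+1)$ | $O(\varepsilon^{-1}\log n)$ rounds |
| **SOFT-SL** | $d\ge(C\ln n/\varepsilon)^2$ | $\lceil(1+\varepsilon)d\rceil$ | $O(\varepsilon^{-1}\log n)$ rounds |
| **SOFT-SL** | $d\ge(C\ln n)^2$ | $d+O(\sqrt d\log n)$ | $O(\sqrt d)$ rounds |

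*Table II: Coloring algorithms with guarantees in terms of degeneracy or arboricity.*

## V. Lower Bounds

### A. Rounds

We follow Linial's indistinguishability argument [13]. Subdividing graphs of large girth is a known source of $\Omega(\varepsilon^{-1}\log n)$ bounds for fractional and approximation problems [17], [18]. We combine it with the substitution of cliques for vertices. We write $\mathrm{ind}(H)$ for the independence number of $H$, and start from the classical graphs of Erdős [19].

**Lemma 5.** *There are constants $K,c_0>0$ such that, for all large $N$, some graph $H$ has $N$ vertices, at most $KN$ edges, girth at least $c_0\log N$, and $\mathrm{ind}(H)\le N/16$.*

*Proof.* Take a random graph on $2N$ vertices with edge probability $1000/N$. With probability $1-o(1)$, it has at most $4000N$ edges. The expected number of independent sets of size $\lceil N/16\rceil$ is at most $4^Ne^{-1.9N}=o(1)$. The expected number of cycles of length $i$ is at most $2000^i$. For small $c_0$, there are thus $o(N)$ cycles shorter than $c_0\log N$, with probability $1-o(1)$. Delete a vertex from each of them, and then delete further vertices until $N$ remain. ∎

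**Theorem 3.** *There is a constant $c>0$ with the following property. Let $1\le k\le d$ and $n\ge d^3/c$. Suppose that a LOCAL algorithm colors every $n$-vertex, $d$-degenerate chordal graph with the colors $1,\dots,d+k$, with probability at least $1/2$. Then it takes at least $c\,\frac dk\log(n/d^3)$ rounds.*

*Proof.* Take $H$ from Lemma 5 with $N=\lfloor n/(6d^3)\rfloor$. Let $m$ be its number of edges and $g$ its girth. Put

$$s=\lceil d/2\rceil,\qquad j=\lfloor s/(4Kk)\rfloor,\qquad\ell=2j+1\ge d/(8Kk).$$

Form $H'$ by replacing every edge of $H$ with a path of $\ell$ edges. It has $N+2jm$ vertices and girth $\ell g$.

We claim that $\mathrm{ind}(H')\le N/16+jm$. An independent set $S$ of $H'$ contains at most $j$ inner vertices of each path, and at most $j-1$ if it contains both ends. Dropping one end of each path of the latter kind makes $S\cap V(H)$ independent in $H$. This proves the claim.

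Form $G^*$ by replacing each vertex of $H'$ with an $s$-clique, and each edge with a complete bipartite graph. Then

$$|V(G^*)|=s(N+2jm)\le sN(1+s/2)\le2d^2N.$$

Give every vertex of $G^*$ an arbitrary output. Call a vertex *bad* if its output is not in $\{1,\dots,d+k\}$ or equals the output of a neighbor. The other vertices form at most $d+k\le2s+k$ independent sets, each of size at most $\mathrm{ind}(H')$. Using $k\le2s$ and $kjm\le sN/4$, the number of bad vertices is at least

$$s(N+2jm)-(2s+k)\Big(\frac N{16}+jm\Big)\ge sN-\frac{sN}4-\frac{sN}4=\frac{sN}2.$$

So at least a $1/(2+s)\ge1/(3d)$ fraction of the vertices is always bad.

Now suppose that the algorithm takes $T$ rounds, with $2T+5<\ell g$. Run it, with parameter $n$, on $3d$ copies of $G^*$ with distinct identifiers from $\{1,\dots,n\}$. In copy $i$, some vertex $v_i$ is bad with probability at least $1/(3d)$. This event depends only on the subgraph induced by $B(v_i,T+2)$, with its identifiers and random bits.

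By the girth bound, this subgraph is a tree whose vertices have been replaced with $s$-cliques. It is chordal. It is also $d$-degenerate, since the vertices of a leaf clique have degree at most $2s-1\le d$. Take the disjoint union of these $3d$ subgraphs, keep their identifiers, and add isolated vertices to reach size $n$. This is a valid input. On it, the vertices $v_i$ are bad independently, so the algorithm succeeds with probability at most $(1-\frac1{3d})^{3d}<1/2$.

This contradiction shows that $T\ge(\ell g-5)/2=\Omega(\frac dk\log(n/d^3))$. ∎

For $d\le n^{1/4}$, Theorem 3 matches Corollary 1 up to a constant factor. It also applies to $(1+\varepsilon)$-approximate coloring of chordal graphs: take $d=\Theta(1/\varepsilon)$ and $k=O(1)$. For $\varepsilon\ge n^{-1/4}$, this rules out the $O(\varepsilon^{-1}+\log n)$ running time whose possibility was left open in [12].

### B. Depth

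Anderson and Mayr [9] simulate circuits by the deletion of low-degree vertices. Their result does not by itself exclude a fast $(d+1)$-coloring, since an algorithm need not find an order. We use gates that simulate a circuit both under deletion and under coloring.

**Theorem 4.** *Fix $d\ge2$. If all $d$-degenerate graphs can be colored with $d+1$ colors in polylogarithmic depth and polynomial work, then $\mathrm P=\mathrm{NC}$. For a randomized algorithm, the conclusion is $\mathrm P\subseteq\mathrm{RNC}$.*

*Proof.* We reduce from the evaluation of monotone circuits with fan-in two and fan-out at most two, which is P-complete [20]. The output gate has no outgoing wire. We first build a list coloring instance. The *full* list is $\{1,2,3\}$.

- An input gate $g$ is a vertex $o_g$. Its list is $\{3\}$ if $g$ is true, and full otherwise.
- Any other gate $h$ is a triangle $x_h,b_h,o_h$. The list of $b_h$ is $\{1,2\}$, and the other two lists are full.
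- A wire $e$ leaving a gate $g$ is a vertex $w_e$ adjacent to $o_g$.
- At an OR gate $h$, each incoming $w_e$ has the list $\{1,3\}$. It is joined to $x_h$ through its own *trigger* vertex, also with the list $\{1,3\}$.
- At an AND gate $h$, the incoming wire vertices have the lists $\{1,3\}$ and $\{2,3\}$. A single trigger, with the full list, is adjacent to both of them and to $x_h$.
- A final vertex $z$, with the list $\{3\}$, is adjacent to $o_h$ for the output gate $h$.

*If the output is true, there is no coloring.* We show by induction that $o_h$ has color $3$ for every true gate $h$. This holds for inputs. At a true OR gate, some incoming wire vertex must take color $1$, so its trigger takes $3$. At a true AND gate, the incoming wire vertices must take $1$ and $2$, so the trigger takes $3$. In both cases $x_h$ and $b_h$ use the colors $1$ and $2$, and $o_h$ takes $3$. At the output gate, this conflicts with $z$.

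*If the output is false, all vertices can be deleted,* where a vertex may be deleted once its degree is less than the size of its list. First we delete $o_h$ for every false gate $h$, in topological order. A false input has degree at most two and a full list. At a false OR gate, we delete both incoming wire vertices and then both triggers. At a false AND gate, we delete a wire vertex that comes from a false gate, and then the trigger. In both cases we can next delete $x_h$, $b_h$ and $o_h$, whose degrees are at most $2$, $1$ and $2$ when their turns come.

Now $z$ is isolated, and we delete it. We then visit all gates in reverse topological order. When we reach $h$, its outgoing wire vertices are gone. We delete whatever remains of $o_h$, $b_h$, $x_h$, the triggers, and the incoming wire vertices, in this order. Each has fewer remaining neighbors than colors in its list.

*Removing the lists.* Add a clique on new vertices $1,\dots,d+1$. Join every old vertex to those clique vertices that are not in its list. Up to renaming colors, the $(d+1)$-colorings of the new graph are the list colorings of the old one. A deletable old vertex has degree at most $d$ in the new graph, and the clique can be deleted last.

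Thus a false output gives a $d$-degenerate graph, and a true output gives a graph with no $(d+1)$-coloring. The construction is in NC. To evaluate the circuit, run the coloring algorithm up to its resource bounds and check whether its output is a proper $(d+1)$-coloring. ∎

## VI. Related Work

We discussed **degeneracy-based coloring** in Section I and Table II. The closest work is by Bera, Chakrabarti and Ghosh [11]. They observed that a random vertex partition divides the degeneracy almost evenly, and obtained $d+o(d)$ colors in streaming, massively parallel and congested clique models. The estimate of $X_u(v)$ in Lemma 4 uses their observation. Their parts are scattered over the whole graph, and their LOCAL algorithm uses many more colors. Our parts have small radius, and their sizes and palettes vary with the location.

**Random low-diameter clustering** goes back to Linial and Saks [21] and to Miller, Peng and Xu [14]. Lee and Naor [22] use smooth partitions of unity, related to our shares, to extend Lipschitz functions. The race in Step 2 is the method of exponential clocks [23]. Treating colors separately so that they are cut at different places appears in the forest decompositions of Harris, Su and Vu [24]. What we add is the division of both vertices and colors by the same shares, and the overlap bound that keeps its cost at $O(\sqrt d\log n)$ colors.

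For **bounds in terms of $\Delta$**, distributed algorithms reach the threshold of about $\Delta-\sqrt\Delta$ colors [25], [26]. Parallel $(\Delta+1)$-coloring is now possible deterministically in linear work and polylogarithmic depth [27], [28]. These bounds do not improve when $d\ll\Delta$. Alon and Ben-Eliezer [29] study **local versus global colorability** for balls of fixed radius. Corollary 1 is a statement of this kind for logarithmic radius and large degeneracy.

## VII. Conclusion

In a network, the quality of smallest-last coloring can be approached although its order cannot. For sufficiently large polylogarithmic degeneracy and above, $(1+\varepsilon)d$ colors take $O(\varepsilon^{-1}\log n)$ rounds, and this is optimal for $d\le n^{1/4}$. The algorithm needs no agreement between the orders of different clusters. It only needs each cluster to receive matching shares of vertices and colors.

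We leave three questions open. Can $(1+\varepsilon)d$ colors be reached in polylogarithmic depth and polynomial work? Can they be reached in polylogarithmically many rounds when $d$ is a large constant? And does the bound of $O(\frac dk\log n)$ rounds extend to $k$ below $\sqrt d$?
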